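# Fault Tolerance of Nonlinear Gates in Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1998, Abrams and Lloyd showed that a nonlinearity in the Schrödinger equation would make NP-complete problems solvable in polynomial time. In 2005, Aaronson asked whether this survives errors, and suggested that the answer might depend on the nonlinear gate available. We show that it depends instead on the rule by which the gate acts on entangled states. For Weinberg's branchwise rule, the one used by Abrams and Lloyd, we prove a threshold theorem: every Lipschitz nonlinear gate decides all of PSPACE in polynomial time, under a constant rate of Pauli faults at all locations and a constant imprecision of the gate itself. Arbitrary coherent errors of inverse-polynomial size on all operations are also tolerated. For the local rule of Polchinski and Bóna, in which the gate depends on a reduced density matrix, the opposite holds. Inverse-polynomial imprecision restores the square-root lower bound for search and, in the absence of intermediate collapse, leaves exactly BQP.

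**Contents**

1. Introduction
2. Nonlinear Gates on Composite Systems
3. Computational Power of the Local Rule
4. Computational Power of the Branchwise Rule
5. Technical Proofs
6. Appendix: Concatenated Codes, Interfaces and Magic States

## 1 Introduction

> *Error is viewed, therefore, not as an extraneous and misdirected or misdirecting accident, but as an essential part of the process under consideration.*
>
> von Neumann, 1956 [23]

In 1989, Weinberg [27] proposed a general framework for nonlinear corrections to quantum mechanics. Gisin [19] and Polchinski [24] soon found that it allows superluminal signals. Abrams and Lloyd [3] then found a computational consequence: a nonlinear evolution can separate nearby states at an exponential rate, and this solves NP-complete and #P-complete problems in polynomial time. Aaronson [1, Section 5] added that, with arbitrary nonlinear gates and no errors, one obtains exactly PSPACE.

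The mechanism that magnifies a small signal also magnifies a small error. Abrams and Lloyd were aware of this and proposed a second algorithm, meant to avoid exponential precision. Aaronson objected that its robustness had not been established, and that the usual theorems on error correction do not apply. He left the problem open in these words: "Whether this problem can be overcome might depend on which specific nonlinear gates are available; the issue deserves further investigation."

The error-free theory has since been extended considerably. Czachor [14] obtained the speedup in a local formalism. Bao, Bouland and Jordan [6] and Childs and Young [12] obtained fast search from very general nonlinearities. Further algorithms for satisfiability are given in [18, 20]. In 2026, Fox, Karamchedu and Mygdalas [17] derived the speedup from semiclassical gravity and read it as evidence that gravity is quantized, a conclusion questioned by Fedida and Kent [16]. To our knowledge, neither a threshold theorem nor a general impossibility theorem was known. (The objection in [8] is of another nature: it concerns inputs given as mixtures.)

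A nonlinear map on the states of a few qubits does not determine what happens when these qubits are entangled with others. Two prescriptions are in common use:

- *The local rule* (Section 2.2). The gate applies a unitary that depends on the reduced density matrix of its qubits. This is the prescription of Polchinski [24] and Bóna [9], and the form taken by mean-field dynamics.

- *The branchwise rule* (Section 2.3). The state is expanded in the computational basis of the other qubits, and the gate acts on each term separately. This is Weinberg's prescription, adopted in [3].

They agree on an unentangled qubit in a pure state, which is all that the first algorithm of [3] needs. Errors separate them completely.

Under the local rule, an imprecise gate cannot be told apart from a linear gate steered by an estimate of the state. The estimate can be obtained from copies, as in the feedback scheme of Lloyd and Slotine [22].

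Under the branchwise rule, we use the amplitudes of the state as the wires of exponentially many classical analog circuits, run in parallel. The branches are paired as in [3, 1]. The new ingredient is a NAND gate on amplitudes that reduces errors and has no loss of signal, built from any given nonlinearity. Its construction uses the universal approximation argument for neural networks [21, 26]. Faults are then averaged out by a version of von Neumann's multiplexing [23].

**Main results and organization.** We prove the following:

- Theorem 4.6 is the threshold theorem. For every nonlinear branchwise gate there are constant noise levels below which polynomial-size circuits decide exactly PSPACE.

- Theorem 4.5 gives the same conclusion for adversarial coherent errors of inverse-polynomial size on every operation. Even for exact gates, it shows that PSPACE requires no special choice of nonlinearity.

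- Theorem 3.2 shows that local gates with inverse-polynomial random errors, used without intermediate collapse, decide exactly BQP.

- Theorem 3.3 shows that search among $N$ items with local gates of imprecision $\varepsilon$ and Lipschitz constant $L$ needs at least $\varepsilon\sqrt N/(12L)$ queries. This holds with collapse and for any number of nonlinear gates.

One case is not treated: coherent errors of *constant* size on the *linear* gates, under the branchwise rule.

The models are defined in Section 2. Sections 3 and 4 deal with the local and the branchwise rule, respectively. The longer arguments for Section 4 are in Section 5. Section 6 states the results on linear fault tolerance that we import.

**Notation 1.1.**

(i) $|\cdot|$ is the Euclidean norm on $\mathbb C^d$, $\|\cdot\|$ the Hilbert space or operator norm, and $\|\cdot\|_1$ the trace norm. $\mathrm{Lip}$ denotes a Lipschitz constant.

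(ii) A nonlinear gate acts on a fixed number $k$ of qubits. We set $D=2^k$ and write $e_0,\dots,e_{D-1}$ for the computational basis of $\mathbb C^D$.

(iii) The input length is $n$. A map or matrix is *computable* if it can be evaluated to $b$ digits in time polynomial in $b$ and $n$.

## 2 Nonlinear Gates on Composite Systems

### 2.1 Circuits and Histories

A circuit is built from preparations of $|0\rangle$, computable unitary gates on at most three qubits, nonlinear gates, and measurements in the computational basis. A measurement collapses the state and removes the measured qubit. A reliable classical controller chooses each operation, in polynomial time, from the input and the earlier outcomes. All circuits have polynomial size, except in Section 3.2.

The *history* is the list of outcomes and errors so far. Given the history, the state is a vector. We usually leave it unnormalized, so that its squared norm is the probability of the outcomes.

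Errors that are not declared random are chosen by an adversary who knows the input and the history. A circuit *decides* a language if its answer is correct with probability at least $2/3$ against every adversary.

### 2.2 The Local Rule

**Definition 2.1 (Local gates).** A local gate is a computable map $U$ from the density matrices of $k$ qubits to the unitaries of $\mathbb C^D$ such that, for some $L\ge1$,
$$\|U(\rho)-U(\rho')\|\le L\|\rho-\rho'\|_1 .$$
It maps a state $\psi$ to $(U(\rho)\otimes1)\psi$, where $\rho$ is the normalized reduced state of $\psi$ on these qubits. A circuit is *without collapse* if all its measurements come at the end.

Mean-field flows $i\dot\rho=[H(\rho),\rho]$ with Lipschitz $H$ give examples. Their solution is a linear evolution driven by a self-consistent trajectory, and the propagator of that evolution is $U(\rho)$. Its Lipschitz continuity follows from [11, Theorem 4.1 and Lemma 7.1] and Grönwall's inequality.

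**Definition 2.2 (Errors of local gates).** Let $\varepsilon\in(0,1]$.

(i) With *imprecision* $\varepsilon$, each $U(\rho)$ is replaced by any unitary $W$ with $\|W-U(\rho)\|\le\varepsilon$.

(ii) With *random errors of size* $\varepsilon$, it is replaced by $W=RU(\rho)$. The unitaries $R$ are independent, and their law $\nu_\varepsilon$ has Haar density proportional to $(\varepsilon-\|R-1\|)_+$.

All linear operations are exact here, which only strengthens our negative results. A circuit that is correct under (i) is correct under (ii).

### 2.3 The Branchwise Rule

**Definition 2.3 (Branchwise gates).** A branchwise gate is a Lipschitz map $g:\mathbb C^D\to\mathbb C^D$ with
$$g(\lambda v)=\lambda g(v),\qquad |g(v)|=|v|,\qquad \lambda\in\mathbb C,\ v\in\mathbb C^D .$$
It acts by
$$\sum_c|c\rangle\otimes v_c\ \longmapsto\ \sum_c|c\rangle\otimes g(v_c),$$
where $c$ runs over the computational basis of all other qubits. An *$\varepsilon$-copy* of $g$ is a branchwise gate $\tilde g$ with $|\tilde g(v)-g(v)|\le\varepsilon|v|$ and $\mathrm{Lip}(\tilde g)\le2\,\mathrm{Lip}(g)$.

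The fixed-time maps of Weinberg's flows, for Hamiltonian functions that are smooth away from the origin, are branchwise gates. If $V,V'$ are unitaries close to $1$, then $VgV'$ is an $\varepsilon$-copy of $g$. The factor $2$ could be replaced by any larger constant.

A *location* is a preparation, a gate, a measurement, or one time step of an idle qubit. Errors act on the qubits of a location, before it if it is a measurement and after it otherwise.

**Definition 2.4 (Errors of branchwise circuits).** In both models below, each use of $g$ is replaced by an $\varepsilon$-copy chosen by the adversary.

(i) In the *coherent model*, every location also suffers a unitary within $\varepsilon$ of the identity, chosen by the adversary.

(ii) In the *stochastic model*, each qubit of every location also suffers, independently with probability $p$, a uniformly chosen Pauli operator $X$, $Y$ or $Z$.

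## 3 Computational Power of the Local Rule

### 3.1 Simulation by Linear Circuits

**Lemma 3.1 (Smoothing by random errors).** There is $C$, depending only on $k$, with the following property. If $R$ has law $\nu_\varepsilon$, the laws of $RU$ and $RU'$ are at total variation distance at most $C\|U-U'\|/\varepsilon$.

*Proof.* Let $\omega(r)$ be the Haar measure of a ball of radius $r$. The density of $RU$ at $W$ is $Z^{-1}(\varepsilon-\|W-U\|)_+$, where $Z\ge\frac\varepsilon2\omega(\varepsilon/2)$. The two densities differ by at most $Z^{-1}\|U-U'\|$, on a set of measure at most $2\omega(\varepsilon)$. The ratio $\omega(\varepsilon)/\omega(\varepsilon/2)$ is bounded. ∎

**Theorem 3.2 (Reduction to BQP).** Consider a circuit without collapse whose local gates have random errors of size $\varepsilon$. An ordinary quantum computer can sample its output within total variation distance $\delta$ in time polynomial in $n$, $L$, $1/\varepsilon$ and $1/\delta$.

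Hence, if $L$ and $1/\varepsilon$ are polynomially bounded, such circuits decide exactly BQP, under either error model of Definition 2.2.

*Proof.* Let $W_1,\dots,W_T$ be the unitaries actually applied at the nonlinear gates. Given $W_1,\dots,W_{t-1}$, the state before the $t$-th nonlinear gate is the output of a known linear circuit. Let $\rho_t$ be its reduced state on the qubits of that gate.

The simulator generates the $W_t$ one after the other. At step $t$ it runs this linear circuit $\mathrm{poly}(1/\zeta)$ times. Tomography on $k$ qubits gives a density matrix $\hat\rho_t$ with $\|\hat\rho_t-\rho_t\|_1\le\zeta$, except with probability $\zeta$. The simulator draws $R$ from $\nu_\varepsilon$ and sets $W_t=RU(\hat\rho_t)$. At the end it runs the whole linear circuit once and returns the result.

By Lemma 3.1, the conditional law of $W_t$ given its predecessors is within $\zeta+CL\zeta/\varepsilon$ of the true one. The joint laws are therefore within $T(\zeta+CL\zeta/\varepsilon)$. Given $W_1,\dots,W_T$, the two outputs have the same law. Storing and implementing the $W_t$ to accuracy $\zeta/T$ changes each $\rho_t$ and the output by $O(\zeta)$. It suffices to take $\zeta$ a small multiple of $\delta\varepsilon/(LT)$. The inclusion of BQP needs no nonlinear gate. ∎

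### 3.2 Unstructured Search

We now allow collapse. Let $O_0$ be the identity and, for $x\in\{1,\dots,N\}$, let $O_x$ be the phase oracle marking $x$. A search algorithm must distinguish $O_0$ from every $O_x$ with probability at least $2/3$.

**Theorem 3.3 (Optimality of Grover's algorithm).** Suppose a search algorithm uses at most $q$ queries and at most $T\ge1$ local gates along each history.

(i) If it is correct under imprecision $\varepsilon$, then $q\ge\varepsilon\sqrt N/(12L)$, whatever $T$ is.

(ii) If it is correct under random errors of size $\varepsilon$, then $qT\ge c\,\varepsilon\sqrt N/L$, where $c>0$ depends only on $k$.

*Proof.* A history $\mathsf h$ records the outcomes and the unitaries $W$ applied so far. For each oracle $O_y$ it determines, by linear evolution, an unnormalized vector $\psi^y(\mathsf h)$. Let $\rho^y(\mathsf h)$ be the normalized reduced state on the qubits of the next nonlinear gate, chosen arbitrarily if $\psi^y(\mathsf h)=0$.

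Define a *linear* query algorithm $\mathcal A$ by replacing each nonlinear gate with $U(\rho^0(\mathsf h))$ in case (i), and with $RU(\rho^0(\mathsf h))$ in case (ii). On $O_0$, it reproduces the error-free run in case (i) and the noisy run in case (ii).

We apply the hybrid argument of [7]. Let $\mu_j(x)^2$ be the weight on $x$ of the $j$-th query of $\mathcal A$ on $O_0$, summed over histories. Since $\sum_x\mu_j(x)^2\le1$, there is $x$ with
$$\Delta:=2\sum_{j\le q}\mu_j(x)\le2q/\sqrt N .$$
The purified final states of $\mathcal A$ on $O_x$ and $O_0$ are within $\Delta$ of each other, and so are the output laws. The same bound holds if $\mathcal A$ is halted by any rule depending on $x$ and the history, because halting only decreases the $\mu_j(x)$.

Comparing the angle between two vectors with their distance gives
$$\|\psi^x(\mathsf h)\|\,\|\rho^x(\mathsf h)-\rho^0(\mathsf h)\|_1\le2\|\psi^x(\mathsf h)-\psi^0(\mathsf h)\| .$$
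Thus, for any rule that halts just before a nonlinear gate,
$$\mathbb E\big[\mathbf 1_{\rm halted}\,\|\rho^x(\mathsf h)-\rho^0(\mathsf h)\|_1^2\big]\le4\Delta^2,\tag{3.1}$$
where the expectation refers to $\mathcal A$ on $O_x$.

(i) On $O_x$, let the adversary apply $U(\rho^0(\mathsf h))$ as long as $L\|\rho^x(\mathsf h)-\rho^0(\mathsf h)\|_1\le\varepsilon$. This is an allowed error. The run agrees with $\mathcal A$ until the condition fails, which by (3.1) has probability at most $4L^2\Delta^2/\varepsilon^2$. Correctness forces $\Delta+4L^2\Delta^2/\varepsilon^2\ge1/3$. Hence $L\Delta/\varepsilon\ge1/6$.

(ii) On $O_x$, the true run and $\mathcal A$ differ only in the conditional laws of the $W_t$. Apply (3.1) just before the $t$-th nonlinear gate, use Lemma 3.1, and sum over $t$. The two runs are within total variation distance $2TCL\Delta/\varepsilon$. Hence $\Delta+2TCL\Delta/\varepsilon\ge1/3$. ∎

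**Remark 3.4.**

(i) By the diagonalization in [7], there is an oracle relative to which these circuits do not decide NP, for polynomially bounded $L$ and $1/\varepsilon$. In particular, when semiclassical gravity is modelled by local gates, the black-box algorithm invoked in [17] cannot be made fault tolerant.

(ii) Theorem 3.2 fails with collapse, unless $\mathrm{SZK}\subseteq\mathrm{BQP}$. We adapt an argument from [2]. Suppose $\Theta(\rho)=U(\rho)\rho U(\rho)^*$ is not affine. Choose $\sigma_0,\sigma_1$ with $\Theta(\frac{\sigma_0+\sigma_1}2)\ne\frac{\Theta(\sigma_0)+\Theta(\sigma_1)}2$. It is SZK-complete to decide whether two samplers $S_0,S_1$ have exponentially close or almost disjoint output laws [25]. Prepare $\sum_{b,r}|b,r,S_b(r)\rangle$ and measure the last register. Controlled on $b$, prepare a purification of $\sigma_b$, and apply the gate. On average, the result is close to the first of the two states above in the first case, and to the second in the other. A constant number of repetitions decides the problem, at small constant imprecision.

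## 4 Computational Power of the Branchwise Rule

From now on, $g$ is a fixed computable branchwise gate that is *not linear*. Constants may depend on $g$.

### 4.1 Boolean Logic on Amplitudes

**Lemma 4.1 (An expanding coordinate).** There are computable unitaries $V,V'$ such that $G=VgV'$ fixes $e_0$ and
$$h(v):=\langle e_0,G(v)\rangle$$
satisfies $\mathrm{Lip}(h)>1$.

*Proof.* Suppose $\mathrm{Lip}(g)\le1$. Since $g$ is odd, $|g(a)\pm g(b)|\le|a\pm b|$. By the parallelogram law and norm preservation, both inequalities are equalities. So $g$ preserves the real part of the inner product. Replacing $b$ by $ib$, it preserves the inner product, and is therefore linear.

Hence $|g(a)-g(b)|>|a-b|$ for some $a,b$. The unit vectors $e$ with $|\langle e,g(a)-g(b)\rangle|>|a-b|$ form a nonempty open set. By the Borsuk–Ulam theorem, the odd continuous map $g$ sends the unit sphere onto itself. So this set contains $g(u)$ for some unit vector $u$ with algebraic coordinates. Choose $V'e_0=u$ and $Vg(u)=e_0$. ∎

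The function $h$ is homogeneous and satisfies $|h(v)|\le|v|$. It is not linear, since otherwise $\mathrm{Lip}(h)\le1$.

**Definition 4.2 (Modules).** An *$h$-step* on $\mathbb C^B$ replaces $D$ designated coordinates $v$ by $(h(v),0,\dots,0)$ and leaves the others unchanged. A *module* is a finite sequence of unitaries and $h$-steps on $\mathbb C^B$. Its output is the first coordinate.

**Proposition 4.3 (A restoring NAND).** There are $B\ge3$, a computable $\beta>0$ and a module with computable unitaries with the following property. If $b_1,b_2\in\{0,1\}$ and $|z_i-b_i/\sqrt2|\le1/4$, then its output on $(z_1,z_2,\beta,0,\dots,0)$ is within $1/8$ of $\mathrm{NAND}(b_1,b_2)$.

*Proof.* See Section 5.1. ∎

The output is larger than the inputs by a factor $\sqrt2$. This pays for splitting it into two copies at the next stage.

### 4.2 Evaluation of Quantified Formulas

Let $F$ be a Boolean formula in an even number $m$ of variables. Write $x^{(j)}$ for $x\in\{0,1\}^m$ with its $j$-th bit flipped, and set
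$$f_0=F,\qquad f_j(x)=\mathrm{NAND}\big(f_{j-1}(x),f_{j-1}(x^{(j)})\big).$$
Then $f_m$ is constant and equals the truth value of $\exists x_m\forall x_{m-1}\cdots\exists x_2\forall x_1\,F$. Computing this value is PSPACE-complete.

We use an *index register* holding $x$ and a *level register* of $O(\log m)$ qubits. The basis states $\ell$ of the latter are called levels. We write states as
$$s\,2^{-m/2}\sum_{x,\ell}a(x,\ell)\,|x,\ell\rangle,\qquad s=(1+m\beta^2)^{-1/2},$$
and call $a$ the *array*. For $0\le j\le m$, *block $j$* consists of levels labelled $(j,1),\dots,(j,B)$. The initial array is
$$a(x,(0,1))=F(x),\qquad a(x,(0,2))=1-F(x),\qquad a(x,(j,3))=\beta\quad(1\le j\le m),$$
with all other entries zero. To prepare it, take a uniform index and a fixed superposition of levels, and swap two levels conditionally on $F(x)$.

For $j=1,\dots,m$, *stage $j$* consists of the following steps:

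1. On the levels $(j-1,1),(j,1),(j,2)$, apply a unitary sending $(z,0,0)$ to $(0,z/\sqrt2,z/\sqrt2)$.
2. Flip $x_j$ conditionally on the level being $(j,2)$.
3. Apply the steps of the module of Proposition 4.3 to block $j$, for all $x$ at once.

At the end we measure the level and accept if it is $(m,1)$.

All these steps are linear, except the $h$-steps. An $h$-step on levels $\ell_0,\dots,\ell_{D-1}$ uses a *probe* of $k$ fresh qubits in the state $e_0$. We first apply the permutation
$$|\ell_i\rangle\otimes e_0\ \longleftrightarrow\ |\ell_0\rangle\otimes e_i ,\qquad 0\le i<D.\tag{4.1}$$
We then apply $G$ to the probe and measure it. For the outcome $0$, level $\ell_0$ carries $h(v)$, where $v=(a(x,\ell_i))_i$. The levels not involved are unchanged, because $G(\lambda e_0)=\lambda e_0$.

**Lemma 4.4 (Stability of a stage).** There are constants $\eta\in(0,1/12]$ and $K\ge\max(1,\beta)$ with the following property. Suppose that, uniformly in $x$:

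(a) at the start of stage $j$, level $(j-1,1)$ is within $1/4$ of $f_{j-1}(x)$, and the levels of block $j$ are within $\eta$ of their initial values;

(b) each step of the stage executed so far has additive error at most $\eta$ on these $B+1$ levels.

Then the entries on these levels are bounded by $K$. If the stage is complete, level $(j,1)$ is within $1/4$ of $f_j(x)$.

*Proof.* Assume first that block $j$ and the steps are exact. After step 2, the levels $(j,1)$ and $(j,2)$ are within $1/4$ of $f_{j-1}(x)/\sqrt2$ and $f_{j-1}(x^{(j)})/\sqrt2$. By Proposition 4.3, the output is within $1/8$ of $f_j(x)$. A stage has a bounded number of steps, each Lipschitz for the supremum norm with a constant independent of $m$. The errors therefore change every entry by $O(\eta)$, which is at most $1/8$ for small $\eta$. ∎

### 4.3 Fault Tolerance

**Theorem 4.5 (Coherent errors).** For every language in PSPACE there are a polynomial $P$ and a circuit with the gate $g$ that decides it in the coherent model, for all $\varepsilon\le1/P(n)$.

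*Proof.* By Lemma 5.2, the algorithm accepts true formulas with probability at least $4s^2/9$ and false ones with probability at most $s^2/9$. These bounds hold conditionally on any earlier runs. Since $s^{-2}=O(m)$, it suffices to count acceptances in $O(m)$ successive runs. ∎

**Theorem 4.6 (Threshold theorem).** There are $\varepsilon_0,p_0>0$, depending only on $g$, with the following property. A language is in PSPACE if and only if some circuit with the gate $g$ decides it in the stochastic model for all $\varepsilon\le\varepsilon_0$ and $p\le p_0$.

*Proof.* Lemma 5.5 gives acceptance probabilities at least $s^2/2$ and at most $s^2/8$, and we repeat $O(m)$ times as before.

The converse is the observation of [1, Section 5], applied at $\varepsilon=p=0$. Each amplitude is a Lipschitz function of boundedly many amplitudes of the previous step. It can be computed to polynomially many digits by recursion in polynomial space, and one sums over histories. ∎

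The same converse applies to Theorem 4.5.

## 5 Technical Proofs

### 5.1 The Restoring Module

A *network* is a finite composition of $h$-steps and complex-affine maps between spaces $\mathbb C^d$. The next lemma is a form of the universal approximation theorem [21, 26], and we include the short proof.

**Lemma 5.1 (Universal approximation).** Every continuous function $\mathbb C^d\to\mathbb C$ is a locally uniform limit of networks.

*Proof.* The class $\mathcal N$ of such limits is closed under linear combinations, compositions and locally uniform limits.

The function $h$ is neither holomorphic nor real-affine, because either property, with homogeneity, would make it linear. Both properties pass to locally uniform limits. So the convolution $\varphi$ of $h$ with a sufficiently narrow smooth mollifier has neither property. Riemann sums show that $\varphi\in\mathcal N$.

For suitable $v,a\in\mathbb C^D$ and real $t\to0$,
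$$t^{-1}\big(\varphi(v+tza)-\varphi(v)\big)\longrightarrow\alpha z+\alpha'\bar z,\qquad\alpha'\ne0 .$$
Hence $\bar z$, $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$ belong to $\mathcal N$. For another choice of $v,a$ and real $y$,
$$t^{-2}\big(\varphi(v+tya)-2\varphi(v)+\varphi(v-tya)\big)\longrightarrow\alpha''y^2,\qquad\alpha''\ne0 .$$
So $\mathcal N$ contains the squares of its real-valued elements, and by polarization their products. It therefore contains all polynomials in the real and imaginary parts of the coordinates. The Weierstrass theorem concludes the proof. ∎

*Proof of Proposition 4.3.* A module cannot apply arbitrary affine maps, so we must control the loss of amplitude. Call a network *admissible* if each of its affine maps has a linear part of norm less than $1$.

*Step 1: admissible networks are computed by modules.* Let $\|M\|<1$. For large $\beta'$, the linear map $(z,y)\mapsto Mz+yc/\beta'$ is a contraction, and it equals $Mz+c$ at $y=\beta'$. A contraction is a corner of a unitary acting on additional coordinates that are initially zero. The finitely many constants $\beta'$ are obtained from a single coordinate $\beta$ by one unitary.

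*Step 2: a weak NAND.* The four bidiscs $\{|z_i-b_i/\sqrt2|\le1/4\}$ are compact and disjoint. By Lemma 5.1, some network $\Phi$ is within $1/20$ of $\mathrm{NAND}(b_1,b_2)$ on each of them. Since $h$-steps commute with scalars, we can rescale the affine maps of $\Phi$ one after the other. Thus $\kappa\Phi$ is admissible for some $\kappa>0$.

*Step 3: an amplifier.* Let $\Lambda=\mathrm{Lip}(h)>1$ and fix $J\ge1$ with $\Lambda^J\kappa\ge4$. By homogeneity, there are $a,a'$ with $|a'-a|=1$ and
$$h(a')-h(a)=\lambda\xi,\qquad|\xi|=1,$$
where $\lambda>0$ is as close to $\Lambda$ as we wish. Choose them, and $\tau\in(0,1)$, so that $\mu=\tau^2\lambda$ satisfies $\mu^J\ge\Lambda^J/2$. For $d>0$, set
$$A_d(z)=\tau\bar\xi\,\Big(h\big(\tau da+\tau z(a'-a)\big)-h(\tau da)\Big).$$
This network is admissible, with $A_d(0)=0$, $A_d(d)=\mu d$ and $\mathrm{Lip}(A_d)\le\Lambda$. The composition $A=A_{\mu^{J-1}\kappa}\circ\cdots\circ A_{\mu\kappa}\circ A_\kappa$ therefore satisfies
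$$A(0)=0,\qquad A(\kappa)=\gamma:=\mu^J\kappa\ge2,\qquad\mathrm{Lip}(A)\le\Lambda^J\le2\gamma/\kappa .$$

*Step 4: conclusion.* The network $\gamma^{-1}A(\kappa\Phi)$ is admissible. By the last display, it is within $1/10$ of $\mathrm{NAND}(b_1,b_2)$ on the bidiscs. Apply Step 1. A small perturbation makes $\beta$ and the unitaries algebraic and keeps the error below $1/8$. ∎

### 5.2 Coherent Errors

We implement each step of Section 4.2 by polynomially many gates, with work qubits that ideally return to $|0\rangle$. The index qubits serve only as controls, except for a single controlled NOT in step 2 of each stage. After the preparation and after each step, we measure the work qubits and the probe, and reject unless all outcomes are $0$.

**Lemma 5.2 (Acceptance in the coherent model).** If $1/\varepsilon$ exceeds a fixed polynomial in the size of $F$, the acceptance probability is at least $4s^2/9$ when $f_m=1$, and at most $s^2/9$ when $f_m=0$.

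*Proof.* Only the history with all outcomes $0$ can lead to acceptance. We follow its unnormalized vector in the norm
$$\|\Psi\|_*=s^{-1}2^{m/2}\max_x\|\Psi_x\|,\qquad\Psi=\sum_x|x\rangle\otimes\Psi_x .$$
The operations act on this norm as follows:

- Projections and linear gates that do not change the index are contractions.
- The controlled NOT on an index qubit has norm at most $\sqrt2$.
- The gate $g$ preserves the norm and is $\mathrm{Lip}(g)$-Lipschitz. An $\varepsilon$-copy differs from it by at most $\varepsilon\|\Psi\|_*$.
- An error $E$ on at most three qubits mixes at most eight values of $x$. Hence $\|(E-1)\Psi\|_*\le\sqrt8\,\varepsilon\|\Psi\|_*$.

A step contains at most one use of $g$ or one change of the index. If it has $S$ locations and $S\varepsilon\le1$, its result thus differs from that of the ideal step by $O(S\varepsilon)\|\Psi\|_*$.

Between steps, the state is described by an array. There are $O(m)$ levels, so
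$$\sup|a|\le\|\Psi\|_*\le O(\sqrt m)\sup|a| .$$
As long as $\sup|a|\le K+1$, each step therefore has additive error at most $\mathrm{poly}\cdot\varepsilon$ in every entry. The same bound holds for the preparation, in which errors on the index register act after the product state $|+\rangle^{\otimes m}$ has been formed. It also holds for the errors preceding the final measurement.

Choose $\varepsilon$ so that all these bounds add up to at most $\eta$. A level then drifts by at most $\eta$ while it is not in use. By induction over the steps, Lemma 4.4 applies to every stage and $\sup|a|\le K+1$ throughout. At the end, $|a(x,(m,1))-f_m|\le1/4+\eta\le1/3$ for all $x$. The acceptance probability is $s^2$ times the mean of $|a(x,(m,1))|^2$. ∎

### 5.3 Averaging over Faulty Gates

At constant noise we cannot reject whenever a probe gives a nonzero outcome. We first treat an intermediate model. In it, linear operations are exact, and each use of $g$ is replaced by $P\tilde gP'$, where $\tilde g$ is an $\varepsilon$-copy and $P,P'$ are Pauli operators on the probe. A use is *faulty* if $(P,P')\ne(1,1)$.

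Set $\eta_1=\eta/(11K\sqrt D)$. The vectors $Pg(P'V'e_0)$ are nonzero and finitely many. So there is a computable unitary $V_1$ with $\|V_1-V\|\le\eta_1$ and
$$\theta:=\min_{P,P'}\big|\langle e_0,V_1Pg(P'V'e_0)\rangle\big|>0 .$$
We use $V_1$ in place of $V$, and set
$$\varepsilon_0=\min(\eta_1,\theta/2),\qquad\alpha_0=\eta_1\theta/3 .$$
Each use then applies a map $\tilde G=V_1P\tilde gP'V'$ to the probe. Put $w_o=\langle e_o,\tilde G(e_0)\rangle$, so that $\sum_o|w_o|^2=1$. For $\varepsilon\le\varepsilon_0$,
$$|w_0|\ge\theta/2\ \text{ for every use},\qquad|\tilde G(v)-G(v)|\le2\eta_1|v|\ \text{ for non-faulty uses}.\tag{5.1}$$

We enlarge the level register by polynomially many auxiliary levels. Some are *waste* levels, which receive amplitude once and are never acted on again. Each $h$-step is replaced by a *batch* of $M$ uses:

1. Spread each of the $D$ levels evenly over $M$ fresh levels. This gives $M$ copies of $v/\sqrt M$.
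2. For each copy in turn, apply (4.1), apply $\tilde G$ and measure the probe. If the outcome is not $0$, move the output level of this copy to a fresh waste level.
3. Apply to the $M$ output levels a unitary whose first row is $(1,\dots,1)/\sqrt M$. Move the first component to $\ell_0$ and the others to fresh waste levels.

**Lemma 5.3 (Acceptance in the intermediate model).** There is a constant $C_0$ such that the following holds for $M\ge C_0m$ and $\varepsilon\le\varepsilon_0$. If at most $\alpha_0M$ uses in each batch are faulty, the acceptance probability is at least $0.55\,s^2$ when $f_m=1$, and at most $0.075\,s^2$ when $f_m=0$.

*Proof.* By homogeneity, a use with outcome $o$ multiplies every level that it does not involve by the same number $w_o$. We factor the product $\mathsf w$ of these numbers out of all non-waste levels, and let $a$ denote the remaining array. If some $w_o$ vanishes, then $o\neq0$ by (5.1), and the whole non-waste part vanishes. Such histories are never accepted.

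On the array, the $t$-th use of a batch acts by the homogeneous map
$$y_t(v)=\langle e_0,\tilde G(v)\rangle/w_0\quad\text{if }o=0,\qquad y_t(v)=0\quad\text{otherwise}.$$
So the batch replaces $v$ by $\bar y(v)=M^{-1}\sum_ty_t(v)$, and the other levels of the blocks are unchanged.

The numbers $|\mathsf w|^2$ define a probability $\mathbb Q$ on sequences of outcomes. Under $\mathbb Q$, the outcome $o$ has conditional probability $|w_o|^2$ given the past. The acceptance probability is exactly
$$s^2\,\mathbb E_{\mathbb Q}\Big[2^{-m}\sum_x|a(x,(m,1))|^2\Big].\tag{5.2}$$

By (5.1), for all $v$:

- $|y_t(v)-h(v)|\le8\eta_1|v|$ for a non-faulty use with outcome $0$;
- $|y_t(v)-h(v)|\le|v|$ for a use with nonzero outcome;
- $|y_t(v)|\le2|v|/\theta$, and hence $|y_t(v)-h(v)|\le3|v|/\theta$, for every use.

Under $\mathbb Q$, a non-faulty use has nonzero outcome with conditional probability at most $4\eta_1^2\le\eta_1$. Call a batch *good* if this happens at most $2\eta_1M$ times. By the Azuma–Hoeffding inequality, a batch fails to be good with probability at most $e^{-2\eta_1^2M}$. In a good batch,
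$$|\bar y(v)-h(v)|\le\big(8\eta_1+2\eta_1+3\alpha_0/\theta\big)|v|=11\eta_1|v| .$$
This is at most $\eta$ when the entries of $v$ are bounded by $K$. If all batches are good, Lemma 4.4 gives inductively $|a(x,(m,1))-f_m|\le1/4$ for all $x$.

For any outcomes, each of the $O(m)$ steps increases the supremum of the array on the blocks by at most a constant factor. So the final entries are at most $C_1^m$, for a constant $C_1$. Histories containing a batch that is not good have probability $O(m)e^{-2\eta_1^2M}$. They contribute at most $O(m)\,C_1^{2m}e^{-2\eta_1^2M}$ to the expectation in (5.2). For large $C_0$, both quantities are below $1/100$. The expectation is then at least $0.99\cdot9/16$ if $f_m=1$, and at most $1/16+1/100$ if $f_m=0$. ∎

### 5.4 Nonlinear Gates in the Presence of Encoded Qubits

A branchwise gate refers to the basis states of all other physical qubits, including those that carry errors. The next lemma is the reason why error correction still works.

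**Lemma 5.4 (Transparency of encoded qubits).** Let $\mathcal E$ be the encoding isometry of some blocks of the concatenated Steane code, and let $E$ be a Pauli operator on their physical qubits. For a branchwise gate $\tilde g$ acting on further, unencoded qubits,
$$\tilde g\big((E\mathcal E\otimes1)\psi\big)=(E\mathcal E\otimes1)\,\tilde g(\psi).$$

*Proof.* Encoded basis states are superpositions over distinct cosets of a classical linear code, and $E$ permutes the physical basis up to phases. So $E\mathcal E|c\rangle=\sum_d\alpha_{cd}|d\rangle$, where each $d$ occurs for at most one $c$. If $\psi=\sum_c|c\rangle\otimes v_c$, the branch $d$ of the encoded state is $\alpha_{cd}v_c$. The gate maps it to $\alpha_{cd}\,\tilde g(v_c)$. ∎

By homogeneity, ancillas that are not entangled with the data do not affect the gate either.

**Lemma 5.5 (Acceptance in the stochastic model).** There is $p_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $p\le p_0$, a polynomial-size circuit accepts with probability at least $s^2/2$ when $f_m=1$, and at most $s^2/8$ when $f_m=0$.

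*Proof.* We implement the algorithm of Section 5.3, with $M$ a large constant multiple of $m$, by means of Theorems 6.1 and 6.2.

*Step 1: the circuit.* Compile each linear gate, to accuracy $\delta$, into Clifford gates and magic states. At the start, prepare raw magic states on bare qubits, encode them and distill them. Run all stabilizer operations in the concatenated code.

For each use of $g$, decode the probe, apply the gate to the bare qubits, and encode them again. We pad with identity gates, so that $g$ is applied when all other blocks are between two rectangles.

*Step 2: the nonlinear gates act on the logical state.* Fix the Pauli faults. As recalled in Section 6, the state just before a use of $g$ has the form $(E\mathcal E\otimes P')\psi$, with Pauli operators $E$ and $P'$. By Lemma 5.4, the gate acts on the logical state and leaves $E$ unchanged. The state keeps this form, and the errors in the blocks propagate exactly as in a linear circuit.

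Theorem 6.1 thus applies. With $O(\log n)$ levels of concatenation, no rectangle is bad, except with probability $s^2/100$. The logical circuit is then executed exactly, apart from Pauli operators at bad interfaces and at the nonlinear gates.

*Step 3: few uses are faulty.* A use can be faulty only if one of its $2k$ interfaces is bad or a fault hits the gate itself. This has probability at most $k(2c+1)p$, with $c$ from Theorem 6.1. These events involve disjoint sets of locations for different uses, and are independent.

Take $p_0\le p_1$ with $k(2c+1)p_0\le\alpha_0/2$. By Hoeffding's inequality, every batch has at most $\alpha_0M$ faulty uses, except with probability $O(m)e^{-\alpha_0^2M/2}\le s^2/100$.

*Step 4: the remaining errors are exponentially small.* The encoded raw magic states have independent errors of probability $O(p)$. After decreasing $p_0$, Theorem 6.2 applies to them. For each history, a distilled state is pure, since all other qubits of its distillation are measured. Distill to average infidelity $\delta^3$. By Markov's inequality, all distilled states are within $O(\delta)$ of the ideal one, up to phases, except with probability $\mathrm{poly}\cdot\delta$.

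Condition on the distillation and on all faults. Compare the rest of the run with the run that has exact magic states and exact linear gates, against the same adversary. Represent each run by the direct sum, over histories, of its unnormalized vectors. On this direct sum, linear gates and measurements are isometries, and a use of $g$ is $2\,\mathrm{Lip}(g)$-Lipschitz.

There are $T=O(m^2)$ uses. The two final vectors thus differ by at most $\mathrm{poly}\cdot(2\,\mathrm{Lip}(g))^T\delta$. Take $\delta=2^{-\mathrm{poly}(n)}$ so small that this step changes the acceptance probability by at most $s^2/100$. The overhead is polynomial in $\log(1/\delta)$, and hence in $n$.

In the exact run, the outcomes produced by error correction and by the use of magic states are independent of the logical state. They only supply random bits to the adversary. This run is therefore an instance of the intermediate model, and Lemma 5.3 applies. The total correction to its bounds is at most $3s^2/100$. ∎

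## 6 Appendix: Concatenated Codes, Interfaces and Magic States

This appendix concerns linear quantum mechanics only. A *stabilizer circuit* consists of preparations, Clifford gates, measurements and classical control. We use the gadgets of Aliferis, Gottesman and Preskill [5] for the Steane code, with syndromes processed by the classical controller.

A *rectangle* is an encoded operation followed by error correction. An *interface* moves a qubit into or out of a code block, and is taken together with the adjoining error correction. The first assertion below is the threshold theorem [4, 5]. The second is due to Christandl and Müller-Hermes [13, Theorem III.3].

**Theorem 6.1 (Threshold theorem with interfaces).** There are $p_1,c>0$ such that, for every $r\ge1$, the $r$-fold concatenated Steane code has rectangles and interfaces that are stabilizer circuits of size $2^{O(r)}$. Under the Pauli noise of Definition 2.4 with $p\le p_1$:

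(i) A rectangle, with its preceding error corrections, is *bad* with probability at most $c\,2^{-2^r}$. If none is bad, every rectangle performs its operation exactly on the ideally decoded qubits.

(ii) An interface is *bad* with probability at most $cp$, uniformly in $r$. This event depends only on the faults inside it. An interface that is not bad transfers its qubit exactly.

The bound in (ii) comes from changing the level of concatenation one step at a time. The step between levels $j$ and $j+1$ consists of boundedly many level-$j$ rectangles. Their failure probabilities decrease doubly exponentially in $j$ and sum to $O(p)$.

Clifford gates map Pauli operators to Pauli operators, and every correction applied is a Pauli operator. For fixed faults, the state between two rectangles is therefore a Pauli operator applied to a code state. For the same reason, a bad interface acts as a Pauli operator on the qubit it transfers. For an encoding interface, this operator depends only on the faults inside it.

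The *magic state* is $(|0\rangle+e^{i\pi/4}|1\rangle)/\sqrt2$. With one copy, a stabilizer circuit applies the gate $\mathrm{diag}(1,e^{i\pi/4})$, and its measurement outcome is uniformly distributed.

**Theorem 6.2 (Distillation [10] and compilation [15]).**

(i) There is $q_0>0$ such that, for each $\delta>0$, some randomized stabilizer circuit of size polynomial in $\log(1/\delta)$ has the following property. Given independent copies of a state with fidelity at least $1-q_0$ to the magic state, it outputs one qubit with average fidelity at least $1-\delta$, and measures all others.

(ii) Every computable gate on a bounded number of qubits can be approximated within $\delta$, up to a phase, by Clifford gates and the gate $\mathrm{diag}(1,e^{i\pi/4})$. The approximation has size, and is found in time, polynomial in $\log(1/\delta)$ and $n$.
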